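\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[A barrier for the critical Laplace equation]{A barrier argument for the critical Laplace equation under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short pointwise proof of a theorem of Fogagnolo, Malchiodi and Mazzieri: if a complete noncompact manifold of dimension $n\geq 3$ with nonnegative Ricci curvature carries a decaying positive solution to
\[
-\Delta u=n(n-2)u^{\frac{n+2}{n-2}},
\]
then it is Euclidean and $u$ is a Talenti function. One explicit barrier shows that the $P$-function of $u$ attains its maximum, so that it is constant. The proof uses no integral estimate, no rate of decay and no information on volumes.
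\end{abstract}

\maketitle

\noindent\textsc{MSC (2020): 35B33, 35B50, 35R01, 53C21.}

\smallskip
\noindent\underline{Keywords}: critical exponent, rigidity, Ricci curvature, maximum principle

\section{Introduction and statement of the main results}

For $n\geq 3$, the positive solutions in $\R^n$ of the equation
\begin{equation}\label{eq}
-\Delta u=n(n-2)u^{\frac{n+2}{n-2}}
\end{equation}
are exactly the functions
\begin{equation}\label{bubble}
u(x)=\left(\frac{a}{a^2+d(p,x)^2}\right)^{\frac{n-2}{2}},
\end{equation}
where $a>0$ and $p$ is a point. Aubin \cite{Aub} and Talenti \cite{Tal} found them as the extremals of the Sobolev inequality. That there are no other solutions was shown under conditions at infinity by Obata \cite{Oba} and Gidas--Ni--Nirenberg \cite{GNN}, and in general by Caffarelli--Gidas--Spruck \cite{CGS}.

\smallskip

This note is about the following Riemannian counterpart, due to Fogagnolo, Malchiodi and Mazzieri. Manifolds are connected and without boundary. Solutions are classical, hence smooth by elliptic regularity.

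\begin{theorem}[{\cite[Theorem 1.1]{FMM}}]\label{main}
Let $(M,g)$ be complete and noncompact, of dimension $n\geq 3$, with $\ric\geq0$, and let $o\in M$. Suppose that $\abs{B(o,t)}\geq C(t/s)^b\abs{B(o,s)}$ for some $C>0$, some $1<b\leq n$ and all $t\geq s>0$. If \eqref{eq} has a positive solution $u$ with $u\,d(o,\cdot)^{(n-2)/2}$ bounded, then $(M,g)$ is isometric to $\R^n$ and $u$ has the form \eqref{bubble}.
\end{theorem}

In \cite{FMM} the center $p$ is also called $o$. The decay hypothesis does not depend on the base point, which can therefore be moved to $p$. We obtain Theorem \ref{main} as a special case of the next statement.

\begin{theorem}\label{vanishing}
Let $(M,g)$ be complete and noncompact, of dimension $n\geq 3$, with $\ric\geq0$. If \eqref{eq} has a positive solution $u$ that tends to zero at infinity, then $(M,g)$ is isometric to $\R^n$ and $u$ has the form \eqref{bubble}.
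\end{theorem}

This also contains the finite energy result \cite[Theorem 1.2]{FMM}, which assumes the same decay as Theorem \ref{main}.

\smallskip

Several proofs of Theorem \ref{main} are known. Like ours, they rest on an identity going back to Obata \cite{Oba} and Gidas--Spruck \cite{GS}. The original one combines a Yau-type gradient estimate, integral bounds on the Hessian, a Harnack argument on annuli and an analysis of level sets. Catino--Monticelli \cite{CM} and Ciraolo--Farina--Polvara \cite{CFP} test the identity against cut-off functions. They control the error by further weighted integral estimates and the Bishop--Gromov inequality, and conclude with a splitting theorem; see also Sun--Wang \cite{SW}. These arguments need no volume hypothesis, but in high dimension they ask for a polynomial rate of decay or for an integrability condition. Very recently He--Sun--Wang \cite{HSW}, and then Wei \cite{Wei}, removed every assumption at infinity by longer arguments of first contact type. Thus the statement of Theorem \ref{vanishing} is known. Our contribution is its proof, which does not reach the unconditional result.

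\smallskip

We use the function $P$ of \cite{CFP}, a multiple of $\Delta v$ with $v=u^{-2/(n-2)}$. It is a subsolution of a linear equation with no zeroth order term, so it suffices to show that $P$ attains its maximum. For this we maximize on $B(o,R)$ the function
\[
P^\gamma-\left(\frac{A\,v}{(R-d(o,\cdot)^2/R)^2}\right)^{\gamma},
\]
with dimensional constants $\gamma$ and $A$. The second derivative test bounds $v$ at the maximum point, independently of $R$. These points therefore stay in a compact set, while the subtracted term disappears as $R\to+\infty$. This one step replaces all the estimates listed above.

The closest earlier argument is \cite[Lemma 3.1 and Corollary 3.3]{HSW}. There the same power $P^\gamma$ is compared with a function of $v$, and the comparison is localized by a separate gradient estimate, an energy estimate and Moser iteration. The outcome is the bound $P\leq 2/\inf v$ for bounded solutions, from which Theorem \ref{vanishing} could also be deduced. Here the localization is built into the barrier, and none of those three tools is needed. The cut-off and its treatment at the cut locus come from Cheng--Yau \cite{CY} and Calabi \cite{Cal}. Pointwise bounds for $P$-functions of entire solutions go back to Modica \cite{Mod}, and maximum principle proofs for subcritical exponents are in \cite{Lu,Wu}.

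\medskip

\textbf{Summary.} Section 2 constructs the barrier. Section 3 recalls why $P^\gamma$ is a subsolution and compares it with the barrier. Section 4 contains the proofs of Theorems \ref{vanishing} and \ref{main}.

\section{A preliminary barrier estimate}

In Sections 2 and 3, $(M,g)$ is complete and noncompact, of dimension $n\geq3$, with $\ric\geq0$, and $u$ is any positive solution to \eqref{eq}. We fix $o\in M$ and write $r=d(o,\cdot)$. Set
\begin{equation}\label{def}
v=u^{-\frac{2}{n-2}},\qquad P=\frac{\abs{\nabla v}^2+4}{2v}>0,\qquad Lf=\Delta f-(n-2)\langle\nabla\log v,\nabla f\rangle .
\end{equation}
Substituting $u=v^{-(n-2)/2}$ turns \eqref{eq} into
\begin{equation}\label{eqv}
\Delta v=nP.
\end{equation}
We also fix the constants
\[
\gamma=\frac{n-2}{2(n-1)},\qquad A=128n^2,
\]
and note that $0<\gamma<\frac12$ and $\frac{n-2}{2}-\gamma=\frac{(n-2)^2}{2(n-1)}\geq\frac14$.

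Our cut-off on $B(o,R)$ is $\rho_R=R-r^2/R$. Calabi's device \cite{Cal} lets us treat it as a smooth function. It relies on the Laplacian comparison theorem \cite{Pet}, which says that $\Delta d(m,\cdot)\leq (n-1)/d(m,\cdot)$ away from a point $m$ and its cut locus.

\begin{lemma}[Smooth support for the cut-off]\label{cutoff}
Near any $x\in B(o,R)$ there is a smooth function $\rho$ with $0<\rho\leq\rho_R$ and $\rho(x)=\rho_R(x)$, such that
\begin{equation}\label{rho}
\abs{\nabla\rho}\leq2,\qquad \rho\,\Delta\rho\geq-4n\qquad\text{at }x.
\end{equation}
\end{lemma}

\begin{proof}
If $x=o$, take $\rho=\rho_R$. Otherwise let $m$ be the midpoint of a minimizing geodesic from $o$ to $x$, so that $x$ is not in the cut locus of $m$. The function $s=r(x)/2+d(m,\cdot)$ is smooth near $x$, and $s\geq r$ with equality at $x$. At $x$ we have $\abs{\nabla s}=1$ and $\Delta (s^2)\leq 2+4(n-1)\leq4n$. Take $\rho=R-s^2/R$.
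\end{proof}

The next computation shows that $(v/\rho^2)^\gamma$ is a strict supersolution wherever $P$ is large.

\begin{proposition}[The barrier]\label{barrier}
Let $\rho$ be smooth and positive near $x$ and satisfy \eqref{rho}, and let $h=v/\rho^2$. If $L(h^\gamma)\geq0$ at $x$, then
\[
P\leq \frac Av+Ah\qquad\text{at }x.
\]
\end{proposition}

\begin{proof}
We compute at $x$ and write $q=\abs{\nabla\log v}$. By \eqref{def}, \eqref{eqv} and \eqref{rho},
\[
L\log v=\frac{2n}{v^2}-\frac{n-2}{2}\,q^2,\qquad
-L\log\rho\leq\frac{4(n+1)}{\rho^2}+\frac{2(n-2)\,q}{\rho},\qquad
\abs{\nabla\log h}\leq q+\frac4\rho .
\]
Using $\gamma<\frac12$ and $\frac{n-2}2-\gamma\geq\frac14$, and then Young's inequality, we find
\begin{align*}
0\leq\frac{L(h^\gamma)}{\gamma h^\gamma}
&=L\log v-2L\log\rho+\gamma\abs{\nabla\log h}^2\\
&\leq\frac{2n}{v^2}-\frac{q^2}{4}+\frac{4(n-1)\,q}{\rho}+\frac{8(n+2)}{\rho^2}
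\;\leq\;\frac{2n}{v^2}-\frac{q^2}{8}+\frac{32n^2}{\rho^2}.
\end{align*}
Hence $P=vq^2/2+2/v\leq(8n+2)/v+128n^2h$.
\end{proof}

\section{A key subsolution and an auxiliary function}

By \eqref{eqv}, the trace-free Hessian of $v$ is $E=\nabla\nabla v-Pg$. The identity below is Obata's, in the form of \cite[Lemma 2.2]{CFP}. The inequality for $P^\gamma$ appears in the proof of \cite[Lemma 3.1]{HSW}. Both take a few lines, so we prove them here.

\begin{proposition}[The subsolution]\label{sub}
We have
\begin{equation}\label{obata}
v\,LP=\abs{E}^2+\ric(\nabla v,\nabla v)\geq 0,
\end{equation}
and moreover $L(P^\gamma)\geq0$.
\end{proposition}

\begin{proof}
Apply the Laplacian to $vP=\frac12\abs{\nabla v}^2+2$. The Bochner formula and \eqref{eqv} give
\[
v\Delta P+2\langle\nabla v,\nabla P\rangle+nP^2
=\abs{\nabla\nabla v}^2+n\langle\nabla v,\nabla P\rangle+\ric(\nabla v,\nabla v).
\]
This is \eqref{obata}, because $\abs{\nabla\nabla v}^2=\abs{E}^2+nP^2$.

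Taking instead the gradient gives $v\nabla P=E(\nabla v)$. Each eigenvalue $\lambda$ of $E$ is minus the sum of the other $n-1$, so $\lambda^2\leq(n-1)(\abs E^2-\lambda^2)$, that is, $\lambda^2\leq\frac{n-1}{n}\abs E^2$. Since $\abs E^2\leq v\,LP$ and $\abs{\nabla v}^2\leq2vP$, we get
\[
\abs{\nabla P}^2\leq\frac{n-1}{n}\,\frac{\abs E^2\abs{\nabla v}^2}{v^2}
\leq\frac{2(n-1)}{n}\,P\,LP=\frac{P\,LP}{1-\gamma}.
\]
Therefore $L(P^\gamma)=\gamma P^{\gamma-2}\left(P\,LP-(1-\gamma)\abs{\nabla P}^2\right)\geq0$.
\end{proof}

We now compare the subsolution with the barrier, through the function
\[
G_R=P^\gamma-\left(\frac{Av}{\rho_R^2}\right)^{\gamma}\qquad\text{on }B(o,R).
\]

\begin{proposition}[Location of the maximum]\label{location}
For every $R>0$, the function $G_R$ attains its maximum at some $x_R\in B(o,R)$, and
\begin{equation}\label{key}
G_R(x_R)\leq\left(\frac{A}{v(x_R)}\right)^{\gamma}.
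\end{equation}
\end{proposition}

\begin{proof}
The closed ball is compact and $G_R\to-\infty$ as $r\to R$, so a maximum point $x_R$ exists. Let $\rho$ be given by Lemma \ref{cutoff} at $x_R$, and let $h=v/\rho^2$. The smooth function $P^\gamma-(Ah)^\gamma$ lies below $G_R$ and agrees with it at $x_R$, so it has a local maximum there. Consequently, at $x_R$,
\[
A^\gamma L(h^\gamma)\geq L(P^\gamma)\geq0 .
\]
Proposition \ref{barrier} and the subadditivity of $t\mapsto t^\gamma$ give $P^\gamma\leq(A/v)^\gamma+(Ah)^\gamma$ at $x_R$, which is \eqref{key}.
\end{proof}

\section{Proof of the main results}

We first identify the manifold when $\nabla\nabla v$ is a constant multiple of the metric. This is a classical fact of Tashiro \cite{Tas}, and it has a direct proof when $v$ has a critical point.

\begin{lemma}\label{flat}
Let $(M,g)$ be complete, and let $v$ be a smooth function with $\nabla\nabla v=(2/a)g$ for some $a>0$ and $\nabla v(p)=0$ for some $p\in M$. Then $\exp_p$ is an isometry from the Euclidean space $T_pM$ onto $M$, and $v=v(p)+d(p,\cdot)^2/a$.
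\end{lemma}

\begin{proof}
The field $X=\frac a2\nabla v$ vanishes at $p$ and satisfies $\nabla_YX=Y$ for every $Y$. Along $c(t)=\exp_p(tz)$, the field $X-tc'$ is then parallel and vanishes at $t=0$. Hence
\begin{equation}\label{radial}
X(c(t))=t\,c'(t),\qquad\text{and so}\qquad v(\exp_pz)=v(p)+\abs z^2/a .
\end{equation}
Differentiate the first identity covariantly with respect to $z$, in a direction $w$. For the Jacobi field $J(t)=t\,(d\exp_p)_{tz}w$, this gives $J=\nabla_JX=tJ'$. Thus $J/t$ is parallel for $t>0$, and it tends to $w$ as $t\to0$. It follows that $\abs{(d\exp_p)_zw}=\abs w$. So $\exp_p$ is a local isometry defined on a complete manifold, and therefore a covering map. By \eqref{radial}, the only preimage of $p$ is $0$, so the covering has one sheet.
\end{proof}

We also use Hopf's strong maximum principle \cite[Theorem 3.5]{GT}. It says that if $Z$ is a smooth vector field on a connected manifold, then a smooth function $f$ with $\Delta f+\langle Z,\nabla f\rangle\geq0$ is constant as soon as it attains its maximum.

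\begin{proof}[Proof of Theorem \ref{vanishing}]
Since $u$ tends to zero at infinity, the set $K=\{v\leq2A/P(o)\}$ is compact. For each fixed $y\in M$ we have $G_R(y)\to P(y)^\gamma$ as $R\to+\infty$. In particular, for all large $R$, Proposition \ref{location} gives
\[
\left(\frac{P(o)}{2}\right)^{\gamma}\leq G_R(o)\leq G_R(x_R)\leq\left(\frac{A}{v(x_R)}\right)^{\gamma},
\]
so that $x_R\in K$. For any $y\in M$ and all large $R$, we then have
\[
G_R(y)\leq G_R(x_R)\leq P(x_R)^\gamma\leq\max_KP^\gamma .
\]
Letting $R\to+\infty$, we see that $P$ attains its maximum over $M$ at a point of $K$.

Since $LP\geq0$, the strong maximum principle makes $P$ a positive constant, which we write as $2/a$. Then \eqref{obata} forces $E=0$, that is, $\nabla\nabla v=(2/a)g$. Let $p$ be a maximum point of $u$. Then $\nabla v(p)=0$, and $v(p)=2/P=a$ by \eqref{def}. By Lemma \ref{flat}, $(M,g)$ is isometric to $\R^n$ and $v=a+d(p,\cdot)^2/a$, which is \eqref{bubble}.
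\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound $u\leq C\,d(o,\cdot)^{-(n-2)/2}$ implies that $u$ tends to zero at infinity, so Theorem \ref{vanishing} applies.
\end{proof}

\end{document}
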